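\documentclass[aps,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Theory of non-Markovian stochastic resonance at finite signal amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider stochastic resonance (SR) in periodically driven renewal processes, allowing arbitrary signal amplitude, arbitrary waveform and correlated residence times. We derive the exact power spectrum and determine the noise next to each signal line. Up to a constant and a vanishing error, this noise equals the line intensity times a single function of the residence time statistics. The signal-to-noise ratio (SNR) of a nonzero line therefore vanishes if and only if the residence times have infinite variance. For power law kinetics with a $1/f^{1-\gamma}$ spectrum, the finite SNR predicted by the linear response theory of Goychuk and H\"anggi does not persist at any nonzero amplitude. The SNR of a record of length $t$ grows only as $t^{\gamma}$ and is fixed by the probability that the record contains no switch. The measured amplitude has L\'evy-stable errors. We obtain the crossover from linear response uniformly in amplitude and record length, and show that normalizing by the number of switches restores the linear response SNR. The theory is applied to symmetric systems and to ion channels with fractal gating.
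\end{abstract}

\maketitle

\section{Introduction}

Stochastic resonance (SR) is the enhancement of a periodic signal by noise in a nonlinear system \cite{benzi,review}. Its basic model is a process $x(t)$ that switches between two values at rates modulated by a signal $f(t)=f_0\cos\Omega t$ \cite{mcnamara}. At long times the mean of $x(t)$ is periodic, with Fourier coefficients $m_k$. The power spectrum consists of lines of weight $2\pi|m_k|^2$ at the frequencies $k\Omega$ and a continuous background $S(\omega)$. The signal-to-noise ratio (SNR) compares a line with the background next to it,
\begin{equation}\label{snr}
{\rm SNR}_k=\frac{4\pi|m_k|^2}{\lim_{\delta\to0}S(k\Omega+\delta)} .
\end{equation}

Single molecules often have residence time distributions (RTDs) that are far from exponential. The closed times of the locust BK potassium channel, for example, have a survival probability decaying as $\tau^{-1-\gamma}$ with $\gamma\approx0.24$ \cite{mercik}. The mean is finite, the variance is infinite, and the spectrum behaves as $1/\omega^{1-\gamma}$ at low frequencies \cite{teich}. Goychuk and H\"anggi developed the theory of SR for such systems \cite{GH03,GH04}. They derived driven renewal equations for the populations and solved them to first order in $f_0$, obtaining the susceptibility $\tilde\chi(\Omega)$. Using the spectrum $S^0$ of the undriven process for the background, they found the finite value
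\begin{equation}\label{snrlin}
{\rm SNR}_{\rm lin}=\frac{\pi f_0^2|\tilde\chi(\Omega)|^2}{S^0(\Omega)} .
\end{equation}
Linear response results for related models are given in Refs.~\cite{GH05,prager09}, and fluctuation-response relations for non-Markovian jump processes in Ref.~\cite{zheng}.

Beyond linear response, the SNR is known for Markovian two-state dynamics \cite{casado}. For driven renewal processes, Plesser and Geisel computed finite-time spike train spectra from the Markov chain of event phases \cite{plesser}. Prager and Schimansky-Geier obtained the drift and diffusion of the event count \cite{prager06}. Hussein {\it et al.} related the phase-averaged spectrum to waiting time distributions, taking the background to be smooth \cite{hussein}. Cormier proved periodic renewal theorems for hazard rates bounded above and below \cite{cormier}, a condition that excludes power laws.

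It is also known that driving can move slow noise to the vicinity of $\Omega$. This happens in resistors with $1/f$ noise \cite{lorteije} and in oscillators with frequency noise \cite{zhang14}. Closest to the present work, Zhang, Tadokoro and Dykman calculated the driving-induced spectrum of a Markovian two-state system to order $f_0^2$ \cite{zhang15}. They found a peak or dip of finite height at $\Omega$, which is a small correction to Eq.~(\ref{snrlin}).

What is the SNR of a driven process with long memory? We answer this question without expanding in $f_0$. The effect of the signal on the background turns out to be singular exactly when the variance of the residence times diverges, which is the case of main interest in Refs.~\cite{GH03,GH04}. The reason is that the output carries no signal during a long sojourn. The measured line amplitude is proportional to the number of switches in the record and inherits the anomalous fluctuations of that number. The principal results are Eqs.~(\ref{main}), (\ref{ceiling}), (\ref{stable}) and (\ref{crossover}).

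\section{General theory}

\subsection{Driven renewal process}\label{model}

Let $x(t)=x_{j_n}$ for $t_n\le t<t_{n+1}$. The label $j$ takes finitely many values, and $|x_j|\le X$. The signal has period ${\cal T}=2\pi/\Omega$ and phase $\theta(t)=\theta(0)+\Omega t$ modulo $2\pi$. We record each switch by $z_n=(j_n,\theta(t_n))$. Given the past, the residence time $\tau_n=t_{n+1}-t_n>0$ and the next label are drawn from a joint law that depends only on $z_n$.

The model of Ref.~\cite{GH04} has two alternating labels and conditional RTDs $\psi_{1,2}(\tau|t)$. With more labels, several of which share a value $x_j$, successive residence times can be correlated.

For a single sojourn we write $z=(j,\theta)$ for its start, $\tau$ for its length, $z'=(j',\theta')$ for its end, and $\langle\cdot\rangle_z$ for the average at fixed $z$. We make two assumptions.

(A) {\it Mixing.} There are an integer $r\ge1$ and numbers $0<\epsilon\le1$, $a\ge0$ such that, for every $z$,
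\begin{equation}\label{mix}
\frac1r\sum_{n=1}^r{\rm Prob}_z\,(j_n=1,\ t_n-t_0\in du)\ge\frac{\epsilon\,du}{2{\cal T}},
\qquad a\le u\le a+2{\cal T}.
\end{equation}

(B) {\it Uniformly finite means.} For every $z$ we have $\langle\tau\,1_{\tau>u}\rangle_z\le\eta(u)$, where $\eta(u)\to0$ as $u\to\infty$.

By (B), $\bar\tau(z)=\langle\tau\rangle_z$ is bounded. No higher moment is required. For two alternating states, (A) holds with $r=2$ and $a={\cal T}$ whenever the $\psi_j(\tau|t)$ are bounded away from zero on compact subsets of $0<\tau<\infty$, uniformly in $t$.

Our running example is the form-invariant class of Ref.~\cite{GH04} with Arrhenius modulation. Its survival probabilities are
\begin{equation}\label{forminv}
\Phi_j(\tau|t)=\Phi_j\Big(\int_t^{t+\tau}e^{-\beta_jf(s)}ds\Big),\qquad f(s)=f_0\cos\Omega s .
\end{equation}
We take the undriven densities $\psi_j=-\Phi_j'$ to be continuous and positive on $(0,\infty)$, with finite means $\langle\tau_j\rangle$. The argument of $\Phi_j$ in Eq.~(\ref{forminv}) is an undriven residence time $\tau^0$, and
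\begin{equation}\label{sandwich}
\tau^0/\lambda\le\tau\le\lambda\tau^0,\qquad \lambda=\exp(f_0\max_j|\beta_j|).
\end{equation}
Thus (A) and (B) hold at every amplitude, with common constants on any bounded range of $f_0$. The class includes exponential laws, stretched exponential laws, and the Pareto law
\begin{equation}\label{pareto}
\Phi_j(\tau)=[1+\tau/(\gamma\langle\tau_j\rangle)]^{-1-\gamma}.
\end{equation}

\subsection{Integral equations and the asymptotic state}

On bounded functions of $z$, with the supremum norm, define
\begin{equation}
(P_\omega h)(z)=\langle e^{i\omega\tau}h(z')\rangle_z,\qquad P=P_0 .
\end{equation}
Here $P$ is the transition operator of the chain of phases \cite{plesser,cormier}. Put ${\cal K}_\omega=r^{-1}\sum_{n=1}^rP_\omega^n$. Then $1-{\cal K}_\omega=(1-P_\omega){\cal M}_\omega$, where ${\cal M}_\omega$ is a polynomial in $P_\omega$ of norm at most $r$.

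First let $\omega=0$. By (A), the kernel ${\cal K}_0$ dominates $\epsilon$ times the law with label 1 and uniform phase. Doeblin's theorem \cite{meyn} gives a unique invariant law $\pi$, with $\|{\cal K}_0^nb\|\le2(1-\epsilon)^n\|b\|$ whenever the mean $\pi b$ is zero. Since $P$ commutes with ${\cal K}_0$, the law $\pi$ is also the unique invariant law of $P$. For $\pi b=0$, the equation $(1-P)g=b$ has exactly one bounded solution with $\pi g=0$, namely
\begin{equation}\label{Z}
g=Zb={\cal M}_0\sum_{n\ge0}{\cal K}_0^nb,\qquad \|Zb\|\le\frac{2r}{\epsilon}\|b\| .
\end{equation}

Next let $\omega$ not be a multiple of $\Omega$. In the minorizing part of Eq.~(\ref{mix}), the times $u$ and $u+{\cal T}$ lead to the same $z'$. Pairing them produces a factor $(1+e^{i\omega{\cal T}})/2$, so $\|{\cal K}_\omega\|\le1-\epsilon+\epsilon|\cos(\omega{\cal T}/2)|<1$. Hence
\begin{equation}\label{resolvent}
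\|(1-P_\omega)^{-1}\|\le\frac{r}{\epsilon\,[1-|\cos(\omega{\cal T}/2)|]} .
\end{equation}

We write $\langle\cdot\rangle_\pi$ for the average over a sojourn with $z$ drawn from $\pi$. The law of $\tau$ in this average will be called the pooled RTD. Its mean and characteristic function are
\begin{equation}
\mu=\langle\tau\rangle_\pi,\qquad\hat\psi(\delta)=\langle e^{i\delta\tau}\rangle_\pi .
\end{equation}
Taking the first moment of Eq.~(\ref{mix}) and averaging over $\pi$ gives $\mu\ge\epsilon{\cal T}/r$.

The asymptotic state, averaged over the signal phase, is the stationary process built from this chain by the standard Palm construction \cite{baccelli}. The sojourn covering time zero is drawn with weight $\tau/\mu$, the origin is placed uniformly inside it, and later sojourns follow the rule of Sec.~\ref{model}. This process is ergodic because $\pi$ is unique. We denote its averages by $\langle\cdot\rangle$ and number the switches so that $t_0\le0<t_1$.

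Let $N(t)$ count the switches in $(0,t]$, and let $Q(t)$ be the probability that $N(t)=0$. For bounded $v$, the Campbell and inversion formulas \cite{baccelli} give
\begin{equation}\label{campbell}
\Big\langle\sum_{n=1}^{N(t)}v(z_n)\Big\rangle=\frac t\mu\,\pi v,\qquad
Q(t)=\frac1\mu\langle(\tau-t)_+\rangle_\pi .
\end{equation}
They also give the response at arbitrary amplitude,
\begin{equation}\label{mk}
m_k=\langle x(0)e^{ik\theta(0)}\rangle=\frac{\langle x_j(e^{ik\theta'}-e^{ik\theta})\rangle_\pi}{ik\Omega\mu},\qquad k\ne0,
\end{equation}
while $m_0=\langle x_j\tau\rangle_\pi/\mu$.

\subsection{Exact power spectrum}

We use Gordin's martingale decomposition \cite{gordin}, in a form adapted to Fourier sums (compare Ref.~\cite{peligrad}). For $\omega$ not a multiple of $\Omega$, define
\begin{equation}\label{xi}
a_\omega=x_j\frac{e^{i\omega\tau}-1}{i\omega},\qquad
(1-P_\omega)h=\langle a_\omega\rangle_z,\qquad
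\xi_\omega=a_\omega+e^{i\omega\tau}h(z')-h(z).
\end{equation}
The quantity $a_\omega$ is the Fourier integral over one sojourn. It obeys $|a_\omega|\le2X/|\omega|$ however long the sojourn is. By Eq.~(\ref{resolvent}), $h$ and $\xi_\omega$ are bounded too, and $\langle\xi_\omega\rangle_z=0$.

Split the Fourier integral of a record into sojourns. The terms containing $h$ telescope, so
\begin{equation}\label{telescope}
\int_0^tx(s)e^{i\omega s}ds=\sum_{n=1}^{N(t)}e^{i\omega t_n}\xi_{\omega,n}+{\rm rest},\qquad
|{\rm rest}|\le\frac{4X}{|\omega|}+2\|h\| .
\end{equation}
The event $n\le N(t)$ is decided at time $t_n$. The summands are therefore martingale differences, and they are orthogonal. By Eq.~(\ref{campbell}), the mean square of the sum is exactly $t\langle|\xi_\omega|^2\rangle_\pi/\mu$.

Let $\Sigma$ be the spectral measure of $x$, with total mass $2\pi\langle x^2\rangle$. Then
\begin{equation}\label{fejer}
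\Big\langle\Big|\int_0^tx(s)e^{i\omega s}ds\Big|^2\Big\rangle=\frac1{2\pi}\int F_t(\omega'-\omega)\,d\Sigma(\omega'),\qquad
F_t(\delta)=\frac{4\sin^2(\delta t/2)}{\delta^2}.
\end{equation}
Since $F_t/(2\pi t)$ is the Fej\'er kernel, the left side divided by $t$ converges weakly to $\Sigma$. By Eq.~(\ref{telescope}), it also converges locally uniformly between the harmonics. There $\Sigma$ has the density
\begin{equation}\label{spectrum}
S(\omega)=\frac1\mu\langle|\xi_\omega|^2\rangle_\pi .
\end{equation}
The rest of $\Sigma$ is supported on the harmonics. The mean ergodic theorem, applied to $x(t)e^{ik\theta(t)}$, shows that the weight at $k\Omega$ is $2\pi|m_k|^2$.

Equations (\ref{mk}) and (\ref{spectrum}) give the complete power spectrum at any amplitude. They require only the invariant law $\pi$ and the solution of the linear integral equation in (\ref{xi}).

\subsection{Time-homogeneous case}

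For two undriven states, let $\Delta x=x_2-x_1$, let $\hat\psi_j(\omega)$ be the characteristic functions of the RTDs, and put
\begin{equation}
\hat G=\frac{(1-\hat\psi_1)(1-\hat\psi_2)}{1-\hat\psi_1\hat\psi_2}.
\end{equation}
Now $h$ depends only on $j$. One finds $i\omega\xi_\omega=(e^{i\omega\tau}-\hat\psi_j)v_j$ with $v_j=x_j-x_{j'}+\hat\psi_{j'}v_{j'}$, so that $|v_j|=|\Delta x\,\hat G/(1-\hat\psi_j)|$. Using $\sum_j(1-|\hat\psi_j|^2)/|1-\hat\psi_j|^2=2\,{\rm Re}(1/\hat G)$, we obtain
\begin{equation}\label{S0}
S^0(\omega)=\frac{2(\Delta x)^2}{\langle\tau_1\rangle+\langle\tau_2\rangle}\frac{{\rm Re}\,\hat G(\omega)}{\omega^2}.
\end{equation}
This is the known spectrum used in Ref.~\cite{GH04}. For RTDs with densities, it is continuous and positive at every $\omega\ne0$.

\section{Noise near the signal lines}\label{near}

The bound (\ref{resolvent}) diverges at the harmonics, where the SNR is evaluated. We now resolve this singularity. Fix $k\ne0$ and set $\omega=k\Omega+\delta$ with $\delta\to0$. All error terms in the derivation of Eq.~(\ref{main}) depend on the model only through $X$, $\Omega$, $k$, $r$, $\epsilon$ and $\eta$. They are uniform over families of models that share these data.

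\subsection{Line shape}

The inequality $|e^{iy}-1-iy|\le\min(y^2/2,2|y|)$ gives
$\langle|e^{i\delta\tau}-1-i\delta\tau|\rangle_z\le\delta^2u^2/2+2|\delta|\eta(u)$ for every $u$. This is $o(\delta)$. Consequently
\begin{equation}\label{small}
\|P_\delta-P\|=O(\delta),\qquad 1-\hat\psi(\delta)=-i\mu\delta+o(\delta),\qquad
\sup_z\langle|U_\delta-\tau/\mu|\rangle_z\to0,
\end{equation}
where $U_\delta=(1-e^{i\delta\tau})/(1-\hat\psi(\delta))$.

Multiply Eq.~(\ref{xi}) by $e^{ik\theta}$ and use $\theta'=\theta+\Omega\tau$. The function $H=e^{ik\theta}h$ satisfies $(1-P_\delta)H=b_\delta$, with
\begin{equation}\label{Adelta}
b_\delta(z)=\langle A_\delta\rangle_z,\qquad
A_\delta=x_j\frac{e^{ik\theta'+i\delta\tau}-e^{ik\theta}}{i(k\Omega+\delta)} .
\end{equation}
Here $A_\delta$ is bounded, $\|b_\delta-b_0\|=O(\delta)$, and $\pi b_0=\mu m_k$ by Eq.~(\ref{mk}).

Separate the mean of $H$ by writing $H=q_\delta/(1-\hat\psi)+H_\delta$, with a constant $q_\delta$ and $\pi H_\delta=0$. The equation for $H$ becomes
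\begin{equation}\label{Hd}
(1-P)H_\delta=b_\delta-q_\delta\langle U_\delta\rangle_z+(P_\delta-P)H_\delta .
\end{equation}
Its average over $\pi$ is
\begin{equation}\label{qd}
q_\delta=\pi b_\delta+\pi(P_\delta-P)H_\delta .
\end{equation}
Insert Eq.~(\ref{qd}) into Eq.~(\ref{Hd}) and apply Eq.~(\ref{Z}). This gives $\|H_\delta\|\le C(1+|\delta|\,\|H_\delta\|)$ with a constant $C$, so $H_\delta$ stays bounded as $\delta\to0$. The same two equations then yield
\begin{equation}\label{limits}
q_\delta=\mu m_k+O(\delta),\qquad \|H_\delta-H_0\|\to0,\qquad H_0=Z(b_0-m_k\bar\tau).
\end{equation}

The martingale increment now splits into an unbounded and a bounded part,
\begin{equation}\label{split}
e^{ik\theta}\xi_\omega=q_\delta(1-U_\delta)+R_\delta,\qquad
R_\delta=A_\delta-q_\delta+e^{i\delta\tau}H_\delta(z')-H_\delta(z).
\end{equation}
The limit of the bounded part is $R_0=A_0-\mu m_k+H_0(z')-H_0(z)$, which has zero mean. Moreover, $|R_\delta-R_0|\le o(1)+C\min(1,|\delta|\tau)$. By (B), it follows that $\langle(1+\tau)|R_\delta-R_0|\rangle_\pi\to0$.

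We square Eq.~(\ref{split}) and average. The first square is $|q_\delta|^2L(\delta)/\mu$, where
\begin{equation}\label{L}
L(\delta)=\mu\,\frac{1-|\hat\psi(\delta)|^2}{|1-\hat\psi(\delta)|^2}.
\end{equation}
Equation (\ref{small}) gives $1-|\hat\psi|^2=o(\delta)$, and hence $\delta L(\delta)\to0$. Replacing $q_\delta$ by $\mu m_k$ therefore costs only $o(1)$.

The cross term stays finite even when $\tau$ has infinite variance. Indeed, $R_\delta$ is bounded and $1-U_\delta$ converges to $1-\tau/\mu$ in the mean, so this term tends to $-2\langle\tau\,{\rm Re}(m_k^*R_0)\rangle_\pi$. The last square tends to $\langle|R_0|^2\rangle_\pi$. Equation (\ref{spectrum}) thus becomes
\begin{equation}\label{main}
\boxed{\;S(k\Omega+\delta)=|m_k|^2L(\delta)+B_k+o(1)\;}
\end{equation}
with the finite constant
\begin{equation}\label{B}
B_k=\frac1\mu\big\langle|R_0|^2-2\tau\,{\rm Re}(m_k^*R_0)\big\rangle_\pi .
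\end{equation}

Equation (\ref{main}) is our first main result. It holds for every $k\neq0$ under (A) and (B) alone. The function $L$ is the same for all harmonics: $L/\mu^2$ is the spectrum of an ordinary renewal point process with the pooled RTD. The waveform, the phase dynamics and the correlations between sojourns enter only through that RTD and the constants $m_k$ and $B_k$.

\subsection{Criterion for a vanishing SNR}

If $\tau$ and $\tilde\tau$ are independent copies drawn from the pooled RTD, then $1-|\hat\psi|^2$ is the mean of $1-\cos\delta(\tau-\tilde\tau)$. Hence $L(\delta)\to{\rm var}_\pi(\tau)/\mu$. This follows from dominated convergence if the variance is finite, and from Fatou's lemma if it is infinite. For every harmonic with $m_k\ne0$ we obtain the exact relation
\begin{equation}\label{dichotomy}
\frac{4\pi}{{\rm SNR}_k}=\frac{{\rm var}_\pi(\tau)}{\mu}+\frac{B_k}{|m_k|^2}.
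\end{equation}
{\it The SNR of a nonzero line vanishes if and only if the pooled RTD has infinite variance.} For the class (\ref{forminv}), Eq.~(\ref{sandwich}) shows that this happens exactly when one of the undriven RTDs has infinite variance. At a harmonic with $m_k=0$ there is no signal, and the background stays finite.

\subsection{Relation to $1/f$ noise}

The Fourier transform of $(\tau-|u|)_+$ is $F_\tau(\delta)$. By Eq.~(\ref{campbell}), the transform of $Q(|u|)$ is therefore
\begin{equation}
L_0(\delta)=\frac1\mu\langle F_\tau(\delta)\rangle_\pi=\frac{2[1-{\rm Re}\,\hat\psi(\delta)]}{\mu\delta^2}.
\end{equation}
Comparison with Eq.~(\ref{L}) gives
\begin{equation}\label{LL0}
L+\mu=\frac{\mu^2\delta^2}{|1-\hat\psi|^2}\,L_0=[1+o(1)]\,L_0 .
\end{equation}

Suppose now that the pooled RTD has a power law tail, which we parametrize by a time $t_*$:
\begin{equation}\label{tail}
{\rm Prob}_\pi(\tau>u)\sim\gamma\mu\,t_*^\gamma u^{-1-\gamma},\qquad 0<\gamma<1.
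\end{equation}
Then $Q(t)\sim(t_*/t)^\gamma$. The Abelian theorem for cosine transforms of monotone functions \cite{bgt} gives, for $m_k\ne0$,
\begin{equation}\label{skirt}
S(k\Omega+\delta)\sim2|m_k|^2\,\Gamma(1-\gamma)\sin(\pi\gamma/2)\,t_*^\gamma\,|\delta|^{\gamma-1}.
\end{equation}
Every line sits on a divergent pedestal whose strength is proportional to the line intensity.

The pedestal can be compared with the noise near zero frequency. Assume that the variance is infinite, and that all labels with infinite variance have the same value $|x_j-m_0|=\Delta_*>0$. Repeat the steps (\ref{Adelta})--(\ref{split}) with $k=0$ and with $x_j$ replaced by $x_j-m_0$.

Although $A_\delta$ is no longer bounded, $b_\delta$ still converges uniformly, now to $(x_j-m_0)\bar\tau$, which has zero mean. Thus $H_\delta$ is bounded and $q_\delta\to0$. We have $\langle|A_\delta|^2\rangle_\pi=\mu\Delta_*^2L_0+O(1)$, while $\langle|q_\delta U_\delta|^2\rangle_\pi=o(L_0)$, and the other terms of $\xi_\delta$ are bounded. Therefore $S(\delta)\sim\Delta_*^2L_0(\delta)$, and
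\begin{equation}\label{copy}
\lim_{\delta\to0}\frac{S(k\Omega+\delta)}{S(\delta)}=\frac{|m_k|^2}{\Delta_*^2}.
\end{equation}
This relation between measurable quantities contains no adjustable parameter.

\section{Detection in a finite record}

An experiment of duration $t$ measures the lock-in integral
\begin{equation}
I_k(t)=\int_0^tx(s)e^{ik\theta(s)}ds ,
\end{equation}
whose mean is $m_kt$. For $k\neq0$, we define its variance and the SNR of the record by
\begin{equation}
V_k(t)=\langle|I_k(t)-m_kt|^2\rangle,\qquad\rho_k(t)=\frac{|m_k|^2t^2}{V_k(t)} .
\end{equation}
When the background is finite and positive, $\rho_k(t)\sim t\,{\rm SNR}_k/4\pi$.

\subsection{Growth of the SNR with record length}

Set $\omega=k\Omega$ in Eq.~(\ref{fejer}). The line at $k\Omega$ contributes $|m_k|^2t^2$, and the remainder is $V_k(t)$. Choose $\delta_0$ so small that the errors in Eqs.~(\ref{main}) and (\ref{LL0}) are below any prescribed tolerance for $|\delta|<\delta_0$.

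Outside this interval $F_t\le4/\delta^2$. The mass of $\Sigma$ is at most $2\pi X^2$, and $\int L_0\,d\delta=2\pi$. The outer region therefore contributes only terms that are bounded in $t$. We also have $\int F_t\,d\delta=2\pi t$ and
\begin{equation}\label{W}
\frac1{2\pi}\int F_t(\delta)L_0(\delta)\,d\delta=2\int_0^t(t-u)Q(u)\,du=:W(t).
\end{equation}
It follows that, as $t\to\infty$,
\begin{equation}\label{V}
V_k(t)=[1+o(1)]\,|m_k|^2W(t)+[B_k-\mu|m_k|^2+o(1)]\,t ,
\end{equation}
with the same uniformity as in Sec.~\ref{near}.

The ratio $W(t)/t$ tends to $\langle\tau^2\rangle_\pi/\mu$. If the variance is infinite and $m_k\ne0$, the first term of Eq.~(\ref{V}) dominates and $|m_k|^2$ cancels from $\rho_k$. We arrive at our second main result:
\begin{equation}\label{ceiling}
\boxed{\;\rho_k(t)\sim\frac{t^2}{2\int_0^t(t-u)Q(u)\,du}\;}
\end{equation}
No power law has been assumed here. The SNR of a long record is the same for all nonzero harmonics, and it depends on the signal only through the probability $Q$ of observing no switch. For the tail (\ref{tail}),
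\begin{equation}\label{ceilingpl}
\rho_k(t)\sim\frac{(1-\gamma)(2-\gamma)}{2\,Q(t)}\sim\frac{(1-\gamma)(2-\gamma)}2\Big(\frac t{t_*}\Big)^\gamma .
\end{equation}
In the borderline case $Q(t)\sim t_*/t$, one finds $\rho_k\sim t/[2t_*\ln(t/t_*)]$.

\subsection{Distribution of the measured amplitude}

The origin of Eq.~(\ref{ceiling}) is visible in a single trajectory. With $A_0$ and $b_0$ from Eq.~(\ref{Adelta}), define
\begin{equation}\label{d}
g=Z(b_0-\mu m_k),\qquad d=A_0-\mu m_k+g(z')-g(z),\qquad\sigma_k^2=\langle|d|^2\rangle_\pi .
\end{equation}
The increment $d$ is bounded and $\langle d\rangle_z=0$. Telescoping as in Eq.~(\ref{telescope}), we find
\begin{equation}\label{count}
I_k(t)=\mu m_kN(t)+\sum_{n=1}^{N(t)}d_n+O(1).
\end{equation}
The martingale sum has mean square $\sigma_k^2t/\mu$. All anomalous fluctuations therefore come from the count $N(t)$. Since $N(t)$ is real, the component of $I_k$ in quadrature with $m_k$ has variance $O(t)$. The divergent pedestal is thus pure amplitude noise.

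To find the law of $N(t)$, we use a simple version of Nagaev's perturbation method \cite{nagaev}. Let $g_\delta=Z(P_\delta1-\hat\psi)$, which is $O(\delta)$. Direct substitution gives
\begin{equation}
(P_\delta-\hat\psi)(1+g_\delta)=(1-\hat\psi)g_\delta+(P_\delta-P)g_\delta=O(\delta^2).
\end{equation}
Since $\|P_\delta\|\le1$ and $|\hat\psi|\le1$, iteration yields
\begin{equation}\label{charfun}
\langle e^{i\delta(t_n-t_0)}\rangle_z=(P_\delta^n1)(z)=\hat\psi(\delta)^n+O(|\delta|+n\delta^2),
\end{equation}
uniformly in $z$.

Assume the tail (\ref{tail}). For $\delta$ of order $n^{-1/(1+\gamma)}$, the error in Eq.~(\ref{charfun}) tends to zero. The switching times thus have the same limit law as a sum of independent variables with the pooled RTD \cite{feller}. That is, $(t_n-n\mu)/(\gamma\mu t_*^\gamma n)^{1/(1+\gamma)}$ converges in distribution to the stable variable $\Lambda$ defined by
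\begin{equation}
\langle e^{is\Lambda}\rangle=\exp[-\Gamma(-\gamma)(-is)^{1+\gamma}] .
\end{equation}
The events $N(t)\ge n$ and $t_n\le t$ coincide. Hence $[\mu N(t)-t]/(\gamma t_*^\gamma t)^{1/(1+\gamma)}$ converges to $-\Lambda$. The martingale in Eq.~(\ref{count}) is of the smaller order $t^{1/2}$. For $m_k\ne0$ we conclude that
\begin{equation}\label{stable}
[\gamma Q(t)]^{-1/(1+\gamma)}\Big(\frac{I_k(t)}{m_kt}-1\Big)\longrightarrow-\Lambda
\end{equation}
in distribution. The convergence is joint for any finite set of nonzero lines, with one common $\Lambda$. The heavy tail of the error lies on the side of underestimating the signal.

\subsection{Normalization by the number of switches}

Equation (\ref{count}) also shows how to remove the anomaly. Divide $I_k$ by $N(t)$ instead of $t$, so as to measure the response per switch.

By ergodicity, $N(t)/t\to1/\mu$. Likewise, the summed conditional covariances of the $d_n$, divided by $t$, converge to constants. As the increments are bounded, the martingale central limit theorem \cite{hall} applies. Thus $\sqrt{N}\,(I_k/N-\mu m_k)$ converges to a centered Gaussian variable in the complex plane with mean square modulus $\sigma_k^2$. The SNR defined by this limit law is
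\begin{equation}\label{rhocount}
\rho_k^{\rm count}(t)=\frac{\mu|m_k|^2}{\sigma_k^2}\,t .
\end{equation}
Linear growth is restored at every amplitude, whether or not the variance of $\tau$ is finite.

\section{Stochastic resonance}

We now return to two alternating states and a weak signal $f_0\cos\Omega t$. A superscript $0$ marks undriven quantities, and $\hat\psi_j=\hat\psi_j(\Omega)$. Assume that (A) and (B) hold with common constants for all small $f_0\ge0$, and that
\begin{equation}\label{weak}
\sup_t\int|\psi_j(\tau|t)-\psi_j(\tau)|\,d\tau\to0,\qquad
\sup_\theta|\langle e^{i\Omega\tau}\rangle_{(j,\theta)}-\hat\psi_j|=O(f_0).
\end{equation}

The first condition gives $\|P-P^0\|\to0$. For bounded $v$ we have $\pi v-\pi^0v=\pi(P-P^0)Z^0(v-\pi^0v)$, so $\pi\to\pi^0$ in total variation. The law $\pi^0$ has a uniform phase and weight $1/2$ on each state, and $m_1^0=0$.

The functions $b_0$ and $\bar\tau$ converge uniformly, the latter by (B). By Eq.~(\ref{Z}), $H_0$ and $g$ then converge as well. For $m_1=0$ the increments $R_0$ and $d$ coincide. Applying Eq.~(\ref{main}) to the undriven process identifies the common limit:
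\begin{equation}\label{Blimit}
B_1\to S^0(\Omega),\qquad\sigma_1^2/\mu\to S^0(\Omega)\qquad(f_0\to0).
\end{equation}

To find $m_1$, let $y_j$ be the integral of $e^{i\theta}$ over the part of $\pi$ with label $j$. Let $s_j$ be the uniform phase average of $e^{i\theta}\langle e^{i\Omega\tau}\rangle_{(j,\theta)}$. Invariance of $\pi$, together with Eq.~(\ref{weak}), gives $y_{j'}=\hat\psi_jy_j+s_j/2+o(f_0)$. Equation (\ref{mk}) reads $m_1=\Delta x(y_1-y_2)/(i\Omega\mu)$, and so
\begin{equation}\label{chi}
m_1=\frac{\Delta x}{i\Omega(\langle\tau_1\rangle+\langle\tau_2\rangle)}\,
\frac{s_2(1-\hat\psi_1)-s_1(1-\hat\psi_2)}{1-\hat\psi_1\hat\psi_2}+o(f_0).
\end{equation}
With $m_1=f_0\tilde\chi(\Omega)/2+o(f_0)$, this reproduces the general linear response formula of Ref.~\cite{GH04}.

Suppose that $\tilde\chi(\Omega)\neq0$. Equation (\ref{V}) is uniform in $f_0$, so we may combine it with Eq.~(\ref{Blimit}). This gives our third main result:
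\begin{equation}\label{crossover}
\boxed{\;\frac1{\rho_1(t)}=[1+o(1)]\left[\frac{4\pi}{t\,{\rm SNR}_{\rm lin}}+\frac{W(t)}{t^2}\right]\;}
\end{equation}
It holds as $f_0\to0$ and $t\to\infty$, at any relative speed.

The first term is the prediction of Ref.~\cite{GH04}. It dominates if $f_0\to0$ is taken first. For infinite variance, the second term dominates if $t\to\infty$ is taken first, so the two limits do not commute. By Eqs.~(\ref{rhocount}) and (\ref{Blimit}), however, $\rho_1^{\rm count}/t\sim{\rm SNR}_{\rm lin}/4\pi$ as $f_0\to0$. For long records, Eq.~(\ref{snrlin}) is thus the SNR of the count-normalized detector.

The class (\ref{forminv}) satisfies both conditions in Eq.~(\ref{weak}). The first follows from Scheff\'e's lemma, since the densities converge pointwise and the phase ranges over a compact set. The second follows from the expansion
\begin{equation}
\tau=\tau^0+\beta_j\int_t^{t+\tau^0}f(s)\,ds+O(f_0^2\tau^0),
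\end{equation}
in which the integral is $O(f_0)$ uniformly in $\tau^0$. The same expansion gives $s_j=-\beta_jf_0(1-\hat\psi_j)/2+O(f_0^2)$. Hence, as in Ref.~\cite{GH04},
\begin{equation}\label{snrfi}
{\rm SNR}_{\rm lin}=\frac{\pi f_0^2(\beta_2-\beta_1)^2}{2(\langle\tau_1\rangle+\langle\tau_2\rangle)}\,\frac{|\hat G(\Omega)|^2}{{\rm Re}\,\hat G(\Omega)} .
\end{equation}
In particular, $m_1\ne0$ for all sufficiently small $f_0>0$ whenever $\beta_1\ne\beta_2$.

For this class, Eq.~(\ref{sandwich}) implies $Q(u)\le\lambda^2Q^0(u/\lambda)$, and the same inequality with $Q$ and $Q^0$ exchanged. It follows that $\lambda^{-4}\le W(t)/W^0(t)\le\lambda^4$ for all $t$. We may therefore use $W^0$ in Eq.~(\ref{crossover}), and the formula then involves only the undriven RTDs and $\beta_{1,2}$. For power law tails, its two terms become equal at the record length
\begin{equation}\label{tcross}
t_\times=\left[\frac{2\pi(1-\gamma)(2-\gamma)}{t_*^\gamma\,{\rm SNR}_{\rm lin}}\right]^{1/(1-\gamma)}\propto f_0^{-2/(1-\gamma)} .
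\end{equation}

\subsection{Symmetric SR}

Let both states have the Pareto law (\ref{pareto}) with $0<\gamma<1$ and inverse mean $\nu(D)=\nu_0e^{-\Delta U/D}$. Here $D=k_BT$ is the noise intensity, and $\beta_2=-\beta_1=\Delta x/2D$.

The dynamics is invariant under exchanging the states and shifting the phase by half a period. Hence $m_k=0$ for even $k\neq0$, and divergent pedestals appear only at odd harmonics. Equation (\ref{copy}) holds with $\Delta_*=\Delta x/2$.

In the undriven limit $t_*=\gamma/\nu$. Write Eq.~(\ref{snrfi}) as ${\rm SNR}_{\rm lin}=f_0^2{\cal R}(D)$, and let $f_0\to0$ and $t\to\infty$ at fixed $\kappa=f_0^2t^{1-\gamma}$. Equation (\ref{crossover}) gives
\begin{equation}\label{symm}
\frac{t^\gamma}{\rho_1}\longrightarrow\frac{4\pi}{\kappa\,{\cal R}(D)}+\frac{2}{(1-\gamma)(2-\gamma)}\Big(\frac\gamma{\nu_0}\Big)^\gamma e^{\gamma\Delta U/D}.
\end{equation}
For small $\kappa$ this reproduces the bell-shaped SNR curve of Ref.~\cite{GH04}.

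Now fix any interval $0<D_1\le D\le D_2$. On it, ${\cal R}$ is positive and continuously differentiable, because the RTD has a finite mean. The second term of Eq.~(\ref{symm}) has a strictly negative derivative. For large enough $\kappa$, the limiting SNR is therefore strictly increasing on the whole interval.

Thus the SR maximum of the SNR leaves every such interval as the record grows. The spectral amplification $|\tilde\chi|^2$ and the count-normalized SNR keep their linear response form.

\subsection{SR in ion channels with fractal kinetics}

For the locust BK channel we use the parameters adopted in Ref.~\cite{GH04} from Ref.~\cite{mercik}. The closed times follow Eq.~(\ref{pareto}) with $\gamma=0.24$ and $\langle\tau_1\rangle=0.84$~ms. The open times are exponential with $\langle\tau_2\rangle=0.79$~ms. We assume that the voltage acts as in Eq.~(\ref{forminv}), with $\beta_1\ne\beta_2$.

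Equation (\ref{skirt}) then predicts a pedestal proportional to $|\omega-\Omega|^{-0.76}$. Its height relative to the low-frequency noise is given by Eq.~(\ref{copy}), where $\Delta_*$ is $\Delta x$ times the mean open probability.

For weak signals $t_*^\gamma=p_1(\gamma\langle\tau_1\rangle)^\gamma$, where $p_1\approx0.52$ is the closed probability. For $t\gg t_\times$ we obtain, to leading order,
\begin{equation}
\rho_1(t)\approx1.3\,\Big(\frac t{0.20\ {\rm ms}}\Big)^{0.24}.
\end{equation}
This is about $30$ for a record of 100~s and about $70$ for one hour. Within the weak signal regime, Eq.~(\ref{crossover}) shows that no choice of amplitude or frequency exceeds these values at leading order. Doubling the SNR requires a record 18 times longer, whereas the count-normalized detector needs a factor of two.

A real power law has a cutoff, which makes the variance finite. Equation (\ref{dichotomy}) then applies. Its first term grows without bound with the cutoff, while $B_1$ stays bounded as long as (A) and (B) hold uniformly. Equation (\ref{snrlin}) is accurate only if
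\begin{equation}
|m_1|^2\,{\rm var}_\pi(\tau)/\mu\ll S^0(\Omega).
\end{equation}
For a large cutoff, this is much more restrictive than the condition for a linear mean response.

\section{Summary and conclusions}

We have extended the theory of non-Markovian SR from the linear response of a two-state renewal process to the full power spectrum at arbitrary amplitude, including residence times correlated through finitely many hidden labels. The linear response formula of Goychuk and H\"anggi is recovered in Eq.~(\ref{chi}).

The central result is Eq.~(\ref{main}), which determines the noise near every line up to a vanishing error. It gives the exact SNR (\ref{dichotomy}) and shows that the SNR of a nonzero line vanishes precisely when the residence time variance is infinite. In that case the SNR of a long record is fixed by the probability of observing no switch, Eq.~(\ref{ceiling}). For power law tails it grows as $t^\gamma$, and the measured amplitude has stable errors. Equation (\ref{crossover}) connects this regime with the earlier theory and delimits the range in which that theory applies.

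The derivation requires the mixing condition (A) and the moment condition (B). It does not cover infinite mean residence times or aperiodic signals.

For single-molecule experiments there are two practical consequences. Equations (\ref{skirt}) and (\ref{copy}) provide a test of renewal gating that uses one measured spectrum and the mean output. And a search for SR in a channel with fractal kinetics should normalize the lock-in output by the number of gating events, since the resonance in the usual SNR fades as the record grows.

\begin{thebibliography}{99}
\bibitem{benzi} R. Benzi, A. Sutera, and A. Vulpiani, J. Phys. A {\bf 14}, L453 (1981).
\bibitem{review} L. Gammaitoni, P. H\"anggi, P. Jung, and F. Marchesoni, Rev. Mod. Phys. {\bf 70}, 223 (1998).
\bibitem{mcnamara} B. McNamara and K. Wiesenfeld, Phys. Rev. A {\bf 39}, 4854 (1989).
\bibitem{mercik} S. Mercik and K. Weron, Phys. Rev. E {\bf 63}, 051910 (2001).
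\bibitem{teich} S. B. Lowen and M. C. Teich, Phys. Rev. E {\bf 47}, 992 (1993).
\bibitem{GH03} I. Goychuk and P. H\"anggi, Phys. Rev. Lett. {\bf 91}, 070601 (2003).
\bibitem{GH04} I. Goychuk and P. H\"anggi, Phys. Rev. E {\bf 69}, 021104 (2004); arXiv:cond-mat/0309607.
\bibitem{GH05} I. Goychuk, P. H\"anggi, J. L. Vega, and S. Miret-Art\'es, Phys. Rev. E {\bf 71}, 061906 (2005).
\bibitem{prager09} T. Prager, A. B. Neiman, and L. Schimansky-Geier, Eur. Phys. J. B (2009), doi:10.1140/epjb/e2009-00060-4.
\bibitem{zheng} J. Zheng and Z. Lu, arXiv:2608.20328.
\bibitem{casado} J. Casado-Pascual, J. G\'omez-Ord\'o\~nez, M. Morillo, and P. H\"anggi, Phys. Rev. Lett. {\bf 91}, 210601 (2003).
\bibitem{plesser} H. E. Plesser and T. Geisel, Phys. Rev. E {\bf 59}, 7008 (1999); arXiv:physics/9810019.
\bibitem{prager06} T. Prager and L. Schimansky-Geier, J. Stat. Phys. {\bf 123}, 391 (2006); arXiv:cond-mat/0509485.
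\bibitem{hussein} R. Hussein, S. Kohler, J. C. Bayer, T. Wagner, and R. J. Haug, Phys. Rev. Lett. {\bf 125}, 206801 (2020); arXiv:2006.13773.
\bibitem{cormier} Q. Cormier, arXiv:2403.07439.
\bibitem{lorteije} J. H. J. Lorteije and A. M. H. Hoppenbrouwers, Philips Res. Rep. {\bf 26}, 29 (1971).
\bibitem{zhang14} Y. Zhang, J. Moser, J. G\"uttinger, A. Bachtold, and M. I. Dykman, Phys. Rev. Lett. {\bf 113}, 255502 (2014); arXiv:1406.1406.
\bibitem{zhang15} Y. Zhang, Y. Tadokoro, and M. I. Dykman, arXiv:1501.03745.
\bibitem{meyn} S. P. Meyn and R. L. Tweedie, {\it Markov Chains and Stochastic Stability} (Springer, London, 1993), Chap. 16.
\bibitem{baccelli} F. Baccelli and P. Br\'emaud, {\it Elements of Queueing Theory}, 2nd ed. (Springer, Berlin, 2003), Chap. 1.
\bibitem{gordin} M. I. Gordin, Dokl. Akad. Nauk SSSR {\bf 188}, 739 (1969).
\bibitem{peligrad} M. Peligrad and W. B. Wu, Ann. Probab. {\bf 38}, 2009 (2010).
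\bibitem{bgt} N. H. Bingham, C. M. Goldie, and J. L. Teugels, {\it Regular Variation} (Cambridge University Press, 1987), Chap. 4.
\bibitem{nagaev} S. V. Nagaev, Theory Probab. Appl. {\bf 2}, 378 (1957).
\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Chaps. XI and XVII.
\bibitem{hall} P. Hall and C. C. Heyde, {\it Martingale Limit Theory and Its Application} (Academic Press, New York, 1980), Chap. 3.
\end{thebibliography}

\end{document}
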